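# Posted Prices versus Optimal Mechanisms in Freight Networks with Impatient Carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much a freight platform can gain by replacing posted prices with auctions or hybrid mechanisms. Carriers have private costs, move through a network as they haul loads, and leave when they are kept waiting, so the bidders at each location depend on earlier decisions elsewhere. We prove a Bulow–Klemperer theorem that holds for every network and every market size. Suppose that carriers are equally patient at all locations. Then, with twice the shipper demand and no additional carriers, static posted prices move at least as many loads on every lane as any given dynamic mechanism, at that mechanism's average prices. They therefore earn at least as much as any mechanism that runs no lane at a loss. The factor two cannot be lowered. When lanes may be subsidized, auctions can beat all posted price policies by an unbounded factor at equal demand. Even then, fixed prices with rationing and sixteen times the demand match the optimal mechanism. The proofs give two ways to compare a queueing network with abandonment to a product-form network, with constants that do not depend on the network.

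## 1. Introduction

Truckload freight is traded lane by lane, and many lanes are thin. A digital broker may cover a thousand origin-destination pairs and see only a few loads a day on a typical one. Its carriers are independent and take their trucks elsewhere if no suitable load appears. The broker can post a price for each load, collect bids, or combine the two. Bidding lowers payments and helps to cover loads, but it is harder to operate, so the broker needs to know what it is worth.

Chen, Kim, Wang and Wang (2021) pose this question in an open network where unmatched carriers leave. They show that static prices lose $O(\sqrt\theta)$ when supply and demand are scaled by $\theta$, and that a hybrid mechanism can gain $\Omega(\sqrt\theta)$ over them. They conclude that hybrid mechanisms can be especially useful in small markets. Asymptotic bounds say little there. In their calibration, the cost of static prices exceeds the fluid bound by 10% to 37%.

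For a single load, posted prices obtain a constant fraction of the optimal auction's profit. In a network, however, a carrier who is not hired is also missing from every lane he would have served next. Losses compound along routes, and the single-load guarantee does not carry over. This paper bounds the value of all dynamic mechanisms despite that compounding.

### 1.1. Contributions

We work in a continuous-time counterpart of the model of Chen et al. (2021).

- **Doubling demand replaces auctions and dynamic control.** For any mechanism, static posted prices in a market with twice the shipper demand achieve at least its volume on every lane, at its average prices (Theorem 2). This gives at least its profit whenever it runs no lane at a loss. The result needs a common abandonment rate, and no condition on the network or the market size. No factor below two suffices (Theorem 3).

- **A guarantee at equal demand.** Without extra demand, static prices retain a fraction $1/(1+L)$ of the volume on a lane, where $L-1$ is the mean number of earlier hauls of the carriers reaching its origin (Theorem 2). The loss thus grows harmonically with route length, not exponentially.

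- **Mechanisms that subsidize lanes.** If the platform may lose money on one lane to supply another, auctions can outperform even fully dynamic posted prices by an arbitrary factor (Theorem 4). Nevertheless, with sixteen times the demand, fixed prices and a rationing rule reproduce the volumes and prices of any mechanism exactly (Theorem 5). Here abandonment rates may differ across locations.

### 1.2. Literature Review

**Mechanism design.** In one-shot problems, sequential posted prices approximate the optimal auction of Myerson (1981) within a constant (Chawla et al. 2010, Correa et al. 2017). Our benchmark uses the ex ante relaxation from this literature (see also Alaei 2014). Bulow and Klemperer (1996) measure the value of an optimal mechanism by the market growth that replaces it. Brustle et al. (2022) study this measure for dynamic pricing, and Roughgarden and Tardos (2002) prove a factor-two result of the same kind for selfish routing. We add loads, not bidders, and our bidders are endogenous.

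**Pricing in two-sided platforms.** For closed networks with a fixed fleet, Waserhole and Jost (2016), Banerjee et al. (2022) and Benjaafar and Shen (2023) bound the loss of static prices, and Elmachtoub and Shi (2026) give tight guarantees. Balseiro et al. (2021) treat large hub-and-spoke networks. Vehicles in these models never abandon, so static prices produce a product-form distribution. Abandonment destroys that structure.

A second stream allows abandonment, but matched agents leave the market (Aouad and Sarıtaç 2022, Kessel et al. 2022, Arnosti et al. 2026). We take the availability constraint of our relaxation from this stream; see also Adelman (2007). We know of no earlier network-independent guarantee when agents both relocate and abandon.

Our proofs use several classical tools: migration networks (Kelly 1979), second-class particles (Liggett 1985), and the $L^2$ bound for Feynman–Kac semigroups (Kipnis and Landim 1999). The comparison measure in Section 4 was suggested by product-form networks with catastrophes (Chao 1995).

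**Freight marketplaces.** Caplice (2007) surveys truckload auctions, and Cao et al. (2020) study dynamic pricing on individual lanes. The closest paper is Chen et al. (2021). They compare two particular mechanisms asymptotically, whereas we compare posted prices with all mechanisms at every market size.

## 2. Model

The network is a finite directed graph $(\mathcal N,\mathcal E)$ whose arcs are lanes. Self-loops are allowed. Time is continuous and the system starts empty.

New carriers arrive at node $i$ in a Poisson process of rate $\lambda_i\ge0$. Let $S_i$ be the number of idle carriers there. Each of them abandons the platform at rate $\omega_i>0$. A carrier hired on lane $(i,j)$ travels for a random time. He then becomes idle at $j$ with probability $q_{ij}\in[0,1]$ and otherwise leaves. Travel times are independent and have lane-specific phase-type distributions, possibly zero.

Shippers arrive on each lane in a Poisson process of finite rate and have independent private values. Let $d_{ij}(r)$ be the arrival rate of those with value at least $r$. For each load, every idle carrier at its origin draws an independent private cost with distribution function $F_{ij}$. The cost may be $+\infty$. The positive parts of values and the negative parts of costs are integrable.

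**Assumption 1.** On every lane, $(r,p)\mapsto 1/\big(d_{ij}(r)F_{ij}(p)\big)$ is convex, with values in $(0,\infty]$.

This holds when $d_{ij}$ and $F_{ij}$ are log-concave. It thus covers linear, exponential and logit demand, together with the logistic costs of Chen et al. (2021). It also holds when one side's type is known and the other's distribution is regular. It implies that $1/d_{ij}$ and $1/F_{ij}$ are convex on every lane where trade is possible.

### 2.1. The Platform's Mechanism

When a shipper arrives, a *policy* quotes a rate and selects a direct mechanism. Both may be randomized and may depend on the history of the whole network. If the shipper accepts, the mechanism collects bids from the idle carriers at the origin, hires at most one, and makes payments. If nobody is hired, the load is lost and the shipper pays nothing.

The profit $\gamma^\pi$ of policy $\pi$ is the upper limit of its expected average revenue minus payments. Cash flows are assumed integrable over finite horizons. A policy is *subsidy-free* if the lower limit of its expected average profit is nonnegative on every lane. It is a *dynamic posted price* policy if it assigns each load through sequential take-it-or-leave-it offers, at most one to each carrier.

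In *market $\theta$*, all shipper arrival rates are multiplied by $\theta$ and everything else is unchanged. We write $\gamma^{\mathsf{OPT}}(\theta)$, $\gamma^{\mathsf{SF}}(\theta)$ and $\gamma^{\mathsf{DP}}(\theta)$ for the suprema of profit over all policies, subsidy-free policies and dynamic posted price policies.

**Remark 1.** As in Chen et al. (2021), the network is open, unmatched carriers leave, and carriers evaluate each load without regard to future ones. The models differ in timing. Theirs clears loads in batches, with lane choice and one period of patience. Ours assigns loads on arrival, with exponential patience and general travel times. Our treatment of lost loads corresponds to a penalty equal to the shipper's refund.

### 2.2. Incentive Compatibility (IC) and Individual Rationality (IR)

Each selected mechanism must be Bayesian IC and interim IR given the history. We need only the following standard consequence. All proofs are in the appendix.

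**Lemma 1.** *If a carrier is hired for a load on $(i,j)$ with probability $z>0$ and his expected payment is $zp$, then $z\le F_{ij}(p)$.*

## 3. Fluid Approximation and Profit Benchmark

Let $y_{ij}\ge0$ be the volume on a lane, and let $r_{ij}$ and $p_{ij}$ be the revenue and payment per load hauled. Let $n_i\ge0$ be the mean number of idle carriers at $i$. Consider the problem

$$
\begin{aligned}
\max\quad&\sum_{(i,j)\in\mathcal E}y_{ij}(r_{ij}-p_{ij})\\
\text{s.t.}\quad&\lambda_i+\sum_k q_{ki}y_{ki}=\sum_j y_{ij}+\omega_i n_i,&& i\in\mathcal N,&&(1)\\
&y_{ij}\le d_{ij}(r_{ij})\min\{1,\;n_iF_{ij}(p_{ij})\},&&(i,j)\in\mathcal E.&&(2)
\end{aligned}
$$

We call a feasible solution a *plan*. By Assumption 1 and the convexity of perspective functions, the problem is convex in the variables $(y,yr,yp,n)$.

**Theorem 1.** *For every policy $\pi$ in market 1 with $\gamma^\pi>-\infty$, there is a plan with value at least $\gamma^\pi$. Its volumes, and its prices on lanes with positive volume, are limits of the averages of $\pi$ along one sequence of horizons. If $\pi$ is subsidy-free, then $r_{ij}\ge p_{ij}$ whenever $y_{ij}>0$.*

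A node with $n_i=0$ has no flow. We delete such nodes and all lanes with $y_{ij}=0$. For a given plan, define

$$
a_i=\lambda_i+\sum_kq_{ki}y_{ki},\qquad \eta_i=\frac{\omega_in_i}{a_i}\in(0,1],\qquad \sigma_i=\min\{1,1/n_i\}.
$$

Thus $a_i$ is the inflow to node $i$, and $\eta_i$ is the share of it that abandons. Constraint (2) gives

$$
\frac{y_{ij}}{n_i\,d_{ij}(r_{ij})}\le\min\{F_{ij}(p_{ij}),\sigma_i\}.\tag{3}
$$

## 4. Posted Price Mechanisms

A *static posted price* mechanism, $\mathsf{SP}$, fixes prices $r_{ij}$ and $p_{ij}$, a number $\sigma_i\in(0,1]$ for each node, and probabilities $z_{ij}\le\min\{F_{ij}(p_{ij}),\sigma_i\}$. Shippers are quoted $r_{ij}$. A load then passes down the list of idle carriers at $i$:

1. The current carrier is shown the price $p_{ij}$ with probability $z_{ij}/F_{ij}(p_{ij})$, so he books with probability $z_{ij}$.
2. If he does not book, the offer expires with probability $(\sigma_i-z_{ij})/(1-z_{ij})$. Otherwise it moves to the next carrier.

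If $F_{ij}$ is continuous, one can instead always show the lower price $F_{ij}^{-1}(z_{ij})$. No parameter depends on the state. Each carrier passes the load on with probability $1-\sigma_i$, so the hiring rate on $(i,j)$ in market $\theta$ is

$$
\theta\, d_{ij}(r_{ij})\,z_{ij}\,\phi_i(S_i),\qquad\text{where }\ \phi_i(k)=\sum_{h=0}^{k-1}(1-\sigma_i)^h.\tag{4}
$$

Let $\gamma^{\mathsf{SP}}(\theta)$ be the supremum of profit over these mechanisms.

For a plan, define $L_i\ge1$ by

$$
a_iL_i=\lambda_i+\sum_kq_{ki}y_{ki}(1+L_k).\tag{5}
$$

The solution is unique because every $\eta_k$ is positive. When carriers are routed in the plan's proportions, $L_i-1$ is the mean number of earlier hauls of a carrier who reaches $i$.

**Theorem 2.** *Suppose $\omega_i=\omega$ for all $i$, and fix any plan.*

*(a) In market 2, an $\mathsf{SP}$ mechanism with the plan's prices has volume at least $y_{ij}$ on every lane. Consequently,*

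$$
\gamma^{\mathsf{SP}}(2)\ \ge\ \gamma^{\mathsf{SF}}(1).
$$

*(b) In market 1, an $\mathsf{SP}$ mechanism with the plan's prices has volume at least $y_{ij}/(1+L_i)$ on every lane. If $q_{ij}\le q<1$ on all lanes, its total volume is at least $(1-q)/(2-q)$ times the plan's.*

The difficulty is that arrivals at a node are not Poisson, and the stationary distribution is unknown. Our proof does not estimate that distribution. It starts the network from a product measure with the plan's means and shows that expected hiring rates never fall below their initial values. The reason is that an extra carrier hauls fewer loads when the network is more crowded. Abandonment removes carriers mostly from crowded states, where they matter least.

Call a policy *local* if its treatment of a load depends only on the lane and the current number of idle carriers at the origin. Local policies include $\mathsf{SP}$, as well as auctions and hybrid mechanisms with fixed prices and reserves.

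**Theorem 3.** *For every $\theta<2$, there is an instance with a common abandonment rate in which the supremum of profit over local policies in market $\theta$ is less than $\gamma^{\mathsf{SF}}(1)$.*

## 5. Mechanisms with Subsidized Lanes

A platform may accept a loss on one lane in order to bring bidders to another. The value of an auction can then be arbitrarily large.

**Theorem 4.** *For every $K$, there is an instance with a common abandonment rate in which $\gamma^{\mathsf{OPT}}(1)>K\,\gamma^{\mathsf{DP}}(1)$.*

Theorem 2 does not bound profit in this case, because excess volume on a subsidized lane is costly. We must reproduce the plan's volumes exactly. We do so with a *rationed posted price* mechanism, $\mathsf{RP}$. It always uses the plan's prices and varies only which carriers see an offer.

The platform keeps a population of *tokens*. A token is *real* if it holds a carrier and is a *phantom* otherwise. Each token has a weight $w\in(0,1]$, and each node has a cap $b_i\in[1/2,1]$. The rules are as follows.

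1. Every new carrier receives a token. Phantoms are also created at node $i$ at rate $\lambda_i$. New tokens have weight $1/2$.
2. At node $i$, all weights decay exponentially at rate $\omega_i$. If a carrier abandons, his token stays as a phantom.
3. When node $i$ holds $k$ tokens, each is *called* at rate
$$h_i(k)=\frac{8a_i}{n_i}\,\frac{\phi_i(k)}{k}.$$
A called token of current weight $w$ receives the new weight $w'=\min\{b_i,(1+\eta_i)w\}$.
4. If the called token is real, its carrier is hired on $(i,j)$ with probability $(y_{ij}/a_i)(w'/w)$. These probabilities sum to at most $(1-\eta_i)(1+\eta_i)\le1$.
5. If no hire occurs, the token continues as a phantom on $(i,j)$ with probability
$$\frac{y_{ij}}{a_i}\cdot\frac{1-w'}{1-(1-\eta_i)w'},$$
and is deleted with the remaining probability. A carrier who loses his token receives no more offers.
6. Phantoms make simulated trips with the same law as real ones, including the decision to stay. Weights are constant during trips.

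The hires in rule 4 need actual loads, and market 16 supplies enough of them. Pass each load down the tokens in uniformly random order. Show the price to a real token so that its carrier books with probability

$$
\frac{y_{ij}}{n_id_{ij}(r_{ij})}\cdot\frac{w'}{2w},
$$

and let the offer expire so that every token passes it on with probability $1-\sigma_i$. This is possible by (3), since $w'\le2w$. Each token is reached with probability $\phi_i(k)/k$. A real token is therefore hired on $(i,j)$ at rate $h_i(k)(y_{ij}/a_i)(w'/w)$, as required. All other calls come from simulated clocks.

**Theorem 5.** *Let the rates $\omega_i$ be arbitrary. For every plan, there are caps $b_i$ for which $\mathsf{RP}$ in market 16 has volume exactly $y_{ij}$ on every lane. Hence the supremum of profit over $\mathsf{RP}$ mechanisms satisfies*

$$
\gamma^{\mathsf{RP}}(16)\ \ge\ \gamma^{\mathsf{OPT}}(1).
$$

To an observer who cannot tell real tokens from phantoms, the tokens form a product-form network, and a weight is the probability that a token is real. Abandonment lowers the weights. Deleting phantoms more often than real tokens raises them again. An exponential bound on waiting times along routes shows that the second effect can offset the first at every node.

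## 6. Concluding Remarks

With impatient carriers, the advantage of auctions over posted prices can be unbounded as a profit ratio. Measured by the shipper demand needed to replace it, the advantage is bounded by a universal constant. For subsidy-free mechanisms and a common abandonment rate, that constant is exactly two.

We do not know whether two also suffices for subsidized lanes, and we do not expect sixteen to be sharp. The caps in Theorem 5 come from a fixed-point argument, for which we give no efficient algorithm. Loads with lead times, time-varying demand and forward-looking carriers are outside our analysis.

## Appendix: Proofs

### Proofs in Sections 2 and 3

**Proof of Lemma 1.** Drop the lane index. By Myerson (1981), IC and IR imply that the hiring probability $A(c)$ is nonincreasing in the cost $c$. They also imply that the expected payment of type $c$ is at least $cA(c)+\int_c^\infty A$, where $A=0$ above the support.

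Choose a random threshold $\Theta\in[-\infty,\infty)$ with $\Pr(\Theta\ge c)=A(c)$ for $F$-almost every $c$. Then $z=\mathrm E F(\Theta)$ and $zp\ge\mathrm E[\Theta F(\Theta)]$. The function $1/F$ is convex and nonincreasing. Jensen's inequality with weights $F(\Theta)/z$ gives $1/F(p)\le\Pr(F(\Theta)>0)/z\le1/z$. ∎

**Proof of Theorem 1.** Fix a horizon $T$ and a lane $(i,j)$. Let $\Lambda$ be its total shipper rate and put $D=d_{ij}/\Lambda$. Let $yT$ be the expected number of hires. If $y>0$, let $r$ and $p$ be the expected revenue and payments divided by $yT$. Let $n_i=T^{-1}\mathrm E\int_0^TS_i\,dt$.

Let $r_m$ be the quote to the $m$th shipper. Given the history and that shipper's acceptance, let $z_{ms}$ be the probability that carrier $s$ is hired. If $z_{ms}>0$, write his expected payment as $z_{ms}p_{ms}$. If $z_{ms}=0$, his expected payment is nonnegative by IR.

We have $yT=\mathrm E\sum_{m,s}D(r_m)z_{ms}$. Under the probability measure with weights $D(r_m)z_{ms}/(yT)$, the mean of $r_m$ is $r$ and the mean of $p_{ms}$ is at most $p$. Jensen's inequality and Lemma 1 give

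$$
\frac{yT}{D(r)F(p)}\le\mathrm E\sum_{m,s:\,z_{ms}>0}\frac{z_{ms}}{F(p_{ms})}\le\Lambda n_iT,
\qquad
\frac{yT}{D(r)}\le\mathrm E\sum_{m,s}z_{ms}\le\Lambda T.
$$

Here $\Lambda n_iT$ is the expected number of pairs $(m,s)$, because shipper arrivals are Poisson. This proves (2) for every $T$.

Hires occur at bounded rates, trips have finite means, and idle carriers abandon. The expected number of carriers in the system is therefore bounded, so (1) holds up to $O(1/T)$ and $n$ is bounded.

Take horizons along which average profit tends to $\gamma^\pi$ and $(y,n)$ converges. By (2) and integrability of the tails, $yr$ and $-yp$ are bounded above, and their positive parts vanish as $y\to0$. Lanes with zero limiting volume thus contribute at most zero. On the other lanes, $r$ and $p$ stay bounded because $\gamma^\pi$ is finite, so they converge along a subsequence. Constraint (2) passes to the limit because $d_{ij}$ and $F_{ij}$ are upper semicontinuous. The claim about subsidy-free policies follows from their definition. ∎

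### Proofs in Section 4

**Lemma 2.** *Fix $\sigma\in(0,1]$, define $\phi$ by (4), and let $\chi(k)=(k+1)/\phi(k+1)$.*

*(i) $\chi$ is nondecreasing and $\chi(k)\le1+\sigma k$.*

*(ii) For $0<t<1/\sigma$, let $\nu_t(k)\propto\prod_{h=1}^k t/\phi(h)$. The mean $n$ of $\nu_t$ satisfies $n\le t(1+\sigma n)$, and it takes every positive value as $t$ varies.*

*Proof.* The ratio $\phi(k)/k$ is the running average of a nonincreasing sequence, so $\chi$ is nondecreasing. Moreover,

$$
k+1-\phi(k+1)=\sum_{h=1}^{k}\big(1-(1-\sigma)^h\big)\le k\big(1-(1-\sigma)^{k+1}\big)=k\sigma\phi(k+1).
$$

This proves (i). Since $(k+1)\nu_t(k+1)=t\chi(k)\nu_t(k)$, we have $n=t\,\mathrm E\chi\le t(1+\sigma n)$. The mean is continuous in $t$ and tends to zero with $t$. It diverges as $t\uparrow1/\sigma$, because $\nu_t(k+1)/\nu_t(k)\ge\sigma t$. ∎

We now fix notation. A *station* is a node or a travel phase of a lane, and the state $S$ counts the carriers at each station. The index $0$ denotes the outside, $e_u$ is a unit vector, and $e_0=0$.

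Lane volumes $y$ induce flows $x_{uv}$ between stations. These include the arrivals $x_{0i}=\lambda_i$ and the exits after delivery, but not abandonment. Inflow equals outflow at each phase. Given numbers $t_i$, put $g_i=\phi_i/t_i$ at nodes and $g_0=1$. At a phase $u$, put $g_u(k)=k/n_u$, where $n_u$ is its flow times its mean duration. Let $\nu$ be the product measure with marginals proportional to $\prod_{h\le k}1/g_u(h)$. Shifting one coordinate gives, for bounded $f$,

$$
\mathrm E_\nu[g_u(S_u)f(S-e_u)]=\mathrm E_\nu f(S),\qquad
\mathrm E_\nu[S_if(S-e_i)]=t_i\,\mathrm E_\nu[\chi_i(S_i)f(S)].\tag{6}
$$

**Proposition 1.** *Suppose $\omega_i=\omega$ for all $i$, and let $y\ge0$ and $n>0$ satisfy (1) with "$\ge$" in place of "$=$". Choose any $\sigma_i\in(0,1]$, and choose $t_i$ so that $\nu_{t_i}$ has mean $n_i$. If each lane $(i,j)$ hires at rate $y_{ij}\phi_i(S_i)/t_i$, then its long-run volume is at least $y_{ij}$.*

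*Proof.* Fix a lane $\ell$. Let $U_T(s)$ be the expected number of hires on $\ell$ during $[0,T]$ from state $s$. Write $\Delta_iU_T(s)=U_T(s+e_i)-U_T(s)$ for a node $i$.

*Step 1: $\Delta_iU_T$ is nonnegative and nonincreasing in $s$.* Run the process $S$ from $s$, and add a marked carrier at $i$ who does not affect $S$. When idle at node $k$, he abandons at rate $\omega$ and is hired on $(k,j)$ at rate

$$
\frac{y_{kj}}{t_k}\big(\phi_k(S_k+1)-\phi_k(S_k)\big)=\frac{y_{kj}}{t_k}(1-\sigma_k)^{S_k},
$$

with $0^0=1$. Together with $S$, he forms a copy of the process started from $s+e_i$. Hence $\Delta_iU_T(s)$ is his expected number of hires on $\ell$ by time $T$, which is nonnegative. Adding carriers one at a time in this way also couples the processes from any $s\le s'$ so that $S\le S'$ at all times.

The marked carrier's lane probabilities do not depend on $S$. We can therefore draw his lanes, travel times and stay decisions in advance. Since $\omega$ is the same at all nodes, we can also draw one exponential patience budget, which he uses up while idle.

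Let $H_m$ be the time of his $m$th hire if he never abandoned. That hire actually occurs by time $T$ exactly when $H_m\le T$ and his budget exceeds $H_m$ minus his first $m-1$ travel times. This event is decreasing in $H_m$.

Use the same draws against the backgrounds $S$ and $S'$. For his $m$th visit, at node $k$ say, use a common Poisson clock of rate $\sum_jy_{kj}/t_k$ with uniform marks. He is hired at the first ring after his arrival whose mark is at most $(1-\sigma_k)^{S_k}$, or $(1-\sigma_k)^{S_k'}$ respectively. Every ring usable against $S'$ is usable against $S$. By induction, $H_m\le H_m'$ for all $m$, which proves Step 1.

*Step 2: comparison with $\nu$.* Let $\mathcal L$ be the generator. A move from $u$ to $v$ has rate $x_{uv}g_u(S_u)$. By (6), these moves contribute to $\mathrm E_\nu\mathcal LU_T$ the amount

$$
\sum_{u,v}x_{uv}\,\mathrm E_\nu\big[U_T(S+e_v)-U_T(S+e_u)\big]
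=\sum_{i\in\mathcal N}\Big(\lambda_i+\sum_kq_{ki}y_{ki}-\sum_jy_{ij}\Big)\mathrm E_\nu\Delta_iU_T .
$$

This is at least $\omega\sum_in_i\mathrm E_\nu\Delta_iU_T$. Again by (6), abandonment contributes

$$
-\omega\sum_i\mathrm E_\nu\big[t_i\chi_i(S_i)\,\Delta_iU_T(S)\big].
$$

The factor $t_i\chi_i(S_i)$ is nondecreasing in $S_i$ and has mean $n_i$, while $\Delta_iU_T$ is nonincreasing in $S_i$. Conditioning on the other coordinates and applying Chebyshev's association inequality gives

$$
\mathrm E_\nu[t_i\chi_i(S_i)\Delta_iU_T]\le n_i\,\mathrm E_\nu\Delta_iU_T.
$$

Thus $\mathrm E_\nu\mathcal LU_T\ge0$.

By the backward equation, $\partial_TU_T$ equals the hiring rate on $\ell$ plus $\mathcal LU_T$. The hiring rate has mean $y_\ell$ under $\nu$. We may integrate the equation against $\nu$, since $U_T$ is bounded and the total jump rate is $\nu$-integrable. This gives $\mathrm E_\nu U_T\ge y_\ell T$.

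Finally, a marked carrier abandons at each visit with probability bounded away from zero, so his expected number of hires is bounded. Hence $\mathrm E_\nu U_T-U_T(0)$ is bounded in $T$, and the claim holds from the empty state. ∎

**Proof of Theorem 2.** Use the plan's $\sigma_i$, so that $\sigma_in_i\le1$.

(a) Apply Proposition 1 to $(y,n)$. Lemma 2 gives $t_i\ge n_i/(1+\sigma_in_i)\ge n_i/2$. By (3), the choice $z_{ij}=y_{ij}/(2d_{ij}(r_{ij})t_i)$ is admissible. By (4), it produces the required hiring rates in market 2. If $r_{ij}\ge p_{ij}$ on all lanes, profit is at least the plan's value, and Theorem 1 completes the proof.

(b) Let $y'_{ij}=y_{ij}/(1+L_i)$ and $n_i'=n_i/L_i$. Jensen's inequality for $x\mapsto1/x$, together with (5) and (1), gives

$$
\lambda_i+\sum_k\frac{q_{ki}y_{ki}}{1+L_k}\ \ge\ \frac{a_i}{L_i}\ \ge\ \sum_jy'_{ij}+\omega n_i'.
$$

So Proposition 1 applies to $(y',n')$. Since $\sigma_in_i'\le1/L_i$, Lemma 2 gives $t_i\ge n_i/(1+L_i)$. Hence $z_{ij}=y'_{ij}/(d_{ij}(r_{ij})t_i)$ is admissible by (3), and it produces the required rates in market 1.

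For the last claim, let $y_i=\sum_jy_{ij}$. Summing (5) gives

$$
\sum_iy_i(L_i-1)\le\sum_ia_i(L_i-1)\le q\sum_iy_iL_i .
$$

The volume-weighted mean of $L_i$ is therefore at most $1/(1-q)$. Jensen's inequality for $x\mapsto1/(1+x)$ gives the stated fraction. ∎

**Proof of Theorem 3.** A local policy can discard loads, so we may take $1<\theta<2$. Let $H(a)$ be the throughput of a single-server queue with Poisson arrival rate $a$, service rate $\theta$, and abandonment rate $\omega$ for each customer present.

The function $H$ is nondecreasing and concave. Indeed, $H(a+\delta)-H(a)$ is the throughput of a low-priority stream of rate $\delta$. That stream uses the service epochs left over by a stream of rate $a$, and this set of epochs shrinks as $a$ grows.

Flow balance gives $H(1+\omega)=1+\omega-\omega n$, where $n$ is the mean queue length. As $\omega\to0$, $n$ tends to $1/(\theta-1)>1$. Fix $\omega$ such that $H(1+\omega)<1$.

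The instance has $m$ hubs and $k$ spokes, and all costs and travel times are zero. Carriers arrive at total rate $\Lambda=k(1+\omega)$, split evenly among the hubs. Each hub-to-spoke lane has $q=1$ and shippers of value $0$ at rate $B$. Each spoke has a self-loop with $q=0$ and shippers of value $1$ at rate $1$.

In market 1, send each new carrier to an empty spoke if there is one, and ignore him otherwise. This policy is subsidy-free. As $B\to\infty$, the spokes become an Erlang loss system with $k$ servers and offered load $k$. Its blocking probability $\beta_k$ tends to zero as $k\to\infty$. An admitted carrier hauls a paying load with probability $1/(1+\omega)$, so profit tends to $k(1-\beta_k)$.

Now take a local policy in market $\theta$. If every carrier behaved as though alone at his hub, the spokes would receive Poisson streams of total rate at most $\Lambda$. A carrier can be coupled to behave in this way unless his patience interval overlaps that of another carrier at the same hub. Such exceptions occur at rate at most $2\Lambda^2/(m\omega)$.

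A spoke maximizes its volume by hiring whenever it can. That volume is monotone in its input, and each extra carrier adds at most one load. By concavity of $H$, profit is at most

$$
kH(1+\omega)+\frac{2\Lambda^2}{m\omega}.
$$

Choose $k$ with $1-\beta_k>H(1+\omega)$, then $m$ large, then $B$ large. ∎

### Proofs in Section 5

**Proof of Theorem 4.** Let $0<\delta<1/2$ and $\epsilon=\delta^2$. There are two nodes, with $\omega=\epsilon$, $q=1$ and zero travel times. Carriers arrive only at node $1$, at rate $B$. Lane $(1,2)$ has shippers of value $0$ at rate $B$ and a known cost of $1$. Lane $(2,2)$ has shippers of value $1$ at rate $1$. Its costs are nonnegative, with

$$
\frac1{F(p)}=\max\Big\{\frac{1-\epsilon-p}{\epsilon(1-\epsilon)},\ \frac1{\epsilon+\delta}\Big\}\qquad\text{for }p\ge0 .
$$

Assumption 1 holds. On $(2,2)$, the best expected profit from an offer accepted with probability $z\le\epsilon+\delta$ is $R(z)=\min\{z,\ \epsilon+\epsilon(z-\epsilon)\}$.

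Let $V_k$ be the best profit from posting prices for one such load to $k$ carriers. Then $V_1=\epsilon+\epsilon\delta$. For $k\ge1$ we have $V_k\ge\epsilon$, so

$$
V_{k+1}=V_k+\max_z\{R(z)-zV_k\}\le V_k+\epsilon .
$$

Thus $V_k\le\epsilon k+\epsilon\delta$ for all $k\ge0$. Carriers abandon node $2$ at rate $\epsilon S_2$, and each of them cost at least $1$ to bring there. Hence $\gamma^{\mathsf{DP}}(1)\le\epsilon\delta=\delta^3$.

Now replenish node $2$ whenever it has fewer than $k$ carriers, and run Myerson's auction on $(2,2)$. As $B\to\infty$, profit tends to $\mathrm E\max_{s\le k}X_s-\epsilon k$. Here the virtual surpluses $X_s$ are independent and are given by the slopes of $R$. They equal $1$ with probability $\epsilon$, equal $\epsilon$ with probability $\delta$, and are zero otherwise.

We have $\max_sX_s\ge\sum_sX_s-\sum_{s<s'}\min\{X_s,X_{s'}\}$ and

$$
\mathrm E\min\{X_1,X_2\}\le\epsilon^2+\epsilon(\epsilon+\delta)^2\le5\delta^4.
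$$

The limiting profit is therefore at least $\delta^3(k-3k^2\delta)$. Take $k>K$, then $\delta$ small, then $B$ large. ∎

For Theorem 5, the *token history* records all arrivals, calls and movements of tokens, but not which tokens are real. Weights are functions of this history.

**Lemma 3.** *Given the token history, tokens are real independently, each with probability equal to its weight. A token called at $i$ takes lane $(i,j)$ with probability $y_{ij}/a_i$ and is deleted with probability $\eta_i$, independently of the earlier token history.*

*Proof.* We use induction over token events. New tokens are real with probability $1/2$. The rates of token events do not depend on which tokens are real, so their timing carries no information about this. Between events, real idle tokens become phantoms independently at rate $\omega_i$, which matches the decay of the weights. Trips have the same law for both kinds of token.

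Suppose a token of weight $w$ is called. By rule 4, it leaves on $(i,j)$ as a real token with probability $(y_{ij}/a_i)w'$. No hire occurs with probability $1-(1-\eta_i)w'$. By rule 5, it then leaves on $(i,j)$ as a phantom with overall probability $(y_{ij}/a_i)(1-w')$. So it takes the lane with probability $y_{ij}/a_i$, and given this it is real with probability $w'$. The outcome involves no other token, so independence is preserved. ∎

The tokens therefore form an open migration network whose law does not depend on the caps. Such a network has a product-form stationary law. The weight of $k$ units at a station is the product, over $h\le k$, of its throughput divided by its departure rate with $h$ units, provided these weights are summable (Kelly 1979, Theorem 2.4).

Here node $i$ has throughput $2a_i$ and departure rate $kh_i(k)$. The stationary law is thus a measure $\nu$ satisfying (6), with

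$$
t_i=n_i/4,\qquad\sigma_it_i\le1/4 .
$$

By Lemma 2, the mean number of tokens at $i$ is at most $n_i/3$. By Little's law, the duration $W$ of a typical visit to $i$ satisfies

$$
\omega_i\,\mathrm EW\le\frac{\omega_in_i}{6a_i}=\frac{\eta_i}6.\tag{7}
$$

Durations of successive visits are dependent. The next lemma controls them jointly.

**Lemma 4.** *Let a token enter the stationary network and condition on its route. Let $W_m$ be the duration of its $m$th visit, at node $i_m$. For every set $J$ of its visits,*

$$
\mathrm E\exp\Big(\sum_{m\in J}\omega_{i_m}W_m\Big)\le\prod_{m\in J}\Big(1+\frac{\eta_{i_m}}3\Big).
$$

*Proof.* Let $S$ count the other tokens. At entry, $S$ has law $\nu$ because arrivals are Poisson. Norms and inner products below are in $L^2(\nu)$.

While the tagged token is at $i$, it is called at rate $h=h_i(S_i+1)$. The others form a migration network with departure rate $S_ih$ at $i$. Its stationary law is proportional to $\nu/h$. Change the clock by $d\tau=h\,dt$. In the new clock:

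- $S$ has a generator $\mathcal G$ with invariant law $\nu$;
- the visit ends at an independent exponential time of mean one;
- other tokens at $i$ are deleted at rate $\eta_iS_i$;
- $\omega_iW$ is the integral over the visit of $V(S)=\omega_i/h=\eta_i\chi_i(S_i)/8$.

For bounded $f$, put

$$
A=\mathrm E_\nu[\chi_i(S_i)f^2],\qquad B=\mathrm E_\nu\big[S_i\big(f(S)-f(S-e_i)\big)^2\big].
$$

The total jump rate of $\mathcal G$ is $\nu$-integrable, so $\mathrm E_\nu\mathcal G(f^2)=0$. Hence $-\langle f,\mathcal Gf\rangle$ is half the mean rate of squared jumps of $f$. Keeping only the deletions at $i$ gives

$$
-\langle f,\mathcal Gf\rangle\ge\eta_iB/2 .
$$

Next use Lemma 2(i), the bound $f(S)^2\le2(f(S)-f(S-e_i))^2+2f(S-e_i)^2$, and (6):

$$
A\le\|f\|^2+\sigma_i\mathrm E_\nu[S_if^2]\le\|f\|^2+2B+2\sigma_it_iA\le\|f\|^2+2B+A/2 .
$$

So $A\le2\|f\|^2+4B$, and therefore

$$
\langle f,(\mathcal G+V)f\rangle\le-\frac{\eta_iB}2+\frac{\eta_iA}8\le\frac{\eta_i}4\|f\|^2.\tag{8}
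$$

Define $Q_\tau f(s)=\mathrm E_s\big[e^{\int_0^\tau V}f(S(\tau))\big]$. First replace $V$ by its minimum with a constant. Then $Q_\tau f$ is bounded and (8) still holds. Differentiating $\|Q_\tau f\|^2$ gives $\|Q_\tau\|\le e^{\eta_i\tau/4}$. Monotone convergence removes the truncation. The operator of a whole visit, weighted by $e^{\omega_iW}$, is $\int_0^\infty e^{-\tau}Q_\tau\,d\tau$. Its norm is at most

$$
\frac1{1-\eta_i/4}\le1+\frac{\eta_i}3 .
$$

Visits outside $J$, and trips, act on $S$ by Markov operators that preserve $\nu$. These are contractions. The expectation in the lemma equals $\langle1,\mathcal P1\rangle$, where $\mathcal P$ is the product of the operators along the route. Multiplying their norms proves the claim. ∎

**Proof of Theorem 5.** The token network regenerates whenever it empties. Long-run averages over visits to a node therefore exist. They are mixtures, over routes, of expectations for a token that enters in steady state.

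*Step 1: few tokens have small weight.* Fix any caps in $[1/2,1]$. A token that arrives at $i$ with weight $w$ and stays for time $W$ receives the new weight

$$
w'=\min\{b_i,\ (1+\eta_i)we^{-\omega_iW}\}.
$$

Let $Y=\max\{1,1/(2w)\}$, and define $Y'$ from $w'$ in the same way. New tokens have $Y=1$. Since $b_i\ge1/2$ and $Ye^{\omega_iW}\ge1$,

$$
Y'\le\max\Big\{1,\frac{Ye^{\omega_iW}}{1+\eta_i}\Big\}\le\frac{\eta_i+Ye^{\omega_iW}}{1+\eta_i}.
$$

Unroll this inequality along a route. It bounds $Y$ by a nonnegative combination of the exponentials in Lemma 4, with coefficients determined by the route. Thus $\mathrm EY$ is at most the value obtained from $1$ by iterating the maps

$$
x\mapsto\frac{\eta_i+(1+\eta_i/3)x}{1+\eta_i}.
$$

Each map is increasing and fixes $3/2$. Hence $\mathrm EY\le3/2$ at every visit. By Jensen's inequality, the arrival weight at every node satisfies

$$
\mathrm E\min\{w,1/2\}=\mathrm E\frac1{2Y}\ge\frac13.\tag{9}
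$$

*Step 2: choice of the caps.* Let $m_i(b)$ be the mean of $w'$ over visits to $i$. It is continuous in $b$ by dominated convergence. By Brouwer's theorem, the map that sends $b$ to the projection of $\big(b_i+1/2-m_i(b)\big)_i$ onto $[1/2,1]^{\mathcal N}$ has a fixed point. Since $m_i\le b_i$, at this point $m_i\le1/2$ for every $i$, and $m_i<1/2$ implies $b_i=1$.

Suppose the smallest $m_i$ is below $1/2$, and let $i$ attain it. Routing is independent of weights. The mean arrival weight $\mathrm Ew$ at $i$ is thus a convex combination of $1/2$ and the numbers $m_k$. So $m_i\le\mathrm Ew\le1/2$. Since $b_i=1$ and $W>0$,

$$
\begin{aligned}
w'&\ge\min\{1,(1+\eta_i)w\}\,e^{-\omega_iW}\\
&>\min\{1,(1+\eta_i)w\}-\omega_iW\\
&\ge w+\eta_i\min\{w,1-w\}-\omega_iW .
\end{aligned}
$$

Now $\min\{w,1-w\}=2\min\{w,1/2\}-w$, whose mean is at least $2/3-1/2=1/6$ by (9). Taking expectations and using (7) gives

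$$
m_i>\mathrm Ew+\frac{\eta_i}6-\frac{\eta_i}6\ge m_i,
$$

a contradiction. Hence $m_i=1/2$ at every node.

By Lemma 3, the real volume on $(i,j)$ is $2y_{ij}m_i=y_{ij}$. Every hire is made at the plan's prices, so profit equals the plan's value. Theorem 1 then gives $\gamma^{\mathsf{RP}}(16)\ge\gamma^{\mathsf{OPT}}(1)$. ∎
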